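# Abelian varieties over $\mathbf Q$ with one small bad prime: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of three theorems of Schoof. Let $A$ be an abelian variety over $\mathbf Q$ with good reduction away from a prime $l$. If $A$ is semi-stable, then it is zero for $l=2,3,5,7,13$, and isogenous to a power of $J_0(11)$ for $l=11$. For $l\le5$ it is zero as soon as it becomes semi-stable over a tame extension. The proof applies Fontaine's ramification bound to the ring generated by the Galois action on the Tate module. No extensions of group schemes have to be computed.

## 1. Introduction.

This paper is about abelian varieties over $\mathbf Q$ with at most one bad prime $l$. We reprove the three main results of R. Schoof's paper [14]. The standard semi-stable example is the Jacobian $J_0(l)$; see [5]. It vanishes for exactly five primes, and the first theorem says that for these there is no example at all.

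**Theorem 1.1.** *Let $l$ be a prime. A non-zero semi-stable abelian variety over $\mathbf Q$ with good reduction away from $l$ exists if and only if $l\notin\{2,3,5,7,13\}$.*

For the smallest remaining prime there is a classification.

**Theorem 1.2.** *A semi-stable abelian variety over $\mathbf Q$ of dimension $g$ with good reduction away from $11$ is isogenous over $\mathbf Q$ to $J_0(11)^g$.*

By Edixhoven [6], the Jacobian $J_0(l^2)$ becomes semi-stable over an extension that is tame at $l$. It is non-zero for $l\ge7$. Again the modular examples account for all possible primes.

**Theorem 1.3.** *Let $l$ be a prime. A non-zero abelian variety over $\mathbf Q$ that has good reduction away from $l$, and becomes semi-stable at $l$ over an extension at most tamely ramified at $l$, exists if and only if $l\ge7$.*

The examples settle the existence statements, so we are concerned with the converses and with Theorem 1.2.

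Schoof's proof extends the method of Fontaine [8]. For an auxiliary prime $p$, he finds the relevant simple $p$-group schemes over $\mathbf Z[1/l]$ and computes the extensions between them. For $l=11$ he also proves a structure theorem for $p$-divisible groups. Campagna and Goodman [4] give a recent account of this method. Brumer and Kramer [1] had earlier proved Theorem 1.1 for $l\le7$, using chains of isogenies and Faltings' finiteness theorem.

We work instead with one finite Galois module, $R/pR$, where $R$ is the $\mathbf Z_p$-algebra generated by the Galois action on $T_pA$. Although $R$ depends on the whole Tate module, $R/pR$ obeys the same ramification bounds as $A[p]$. For $l\neq11$, Nakayama's lemma then shows that a single decomposition group spans $R$. This yields a Galois-stable line, which Weil's theorem forbids. For $l=11$ we find that $R$ has rank at most $4$, and Faltings' isogeny theorem concludes the proof.

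Thus we need no Ext groups, no gluing of group schemes, no $p$-divisible groups, no classification of group schemes beyond order $p$, and no finiteness theorem for isogeny classes. Fontaine's bound and a discriminant bound remain essential, but the work with number fields also shrinks. One inequality handles all odd $l$, and class field theory is applied once for each $l$, to a field of class number $1$.

Several ideas are borrowed. The use of $R/pR$ with Nakayama's lemma comes from Faltings' proof of [7, Satz 5], which underlies the Faltings–Serre method. The closest precedents for our section 3 are due to Brumer and Kramer. In [1] they exploit a unique prime over $l$ in the division field. In [2, Lemma 4.6] they use the division fields of isogenous varieties to show that a submodule of $T_pA$ stable under a suitable subgroup is Galois-stable. Our admissible fields are a variant of their controlled fields, and the group theory in section 4 has close relatives in [3] and [14]. Keeping the order of wild inertia in a discriminant estimate goes back to Tate [16].

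Section 2 introduces the ring $R$, and section 3 gives a vanishing criterion. In section 4 we check its hypotheses and deduce Theorems 1.1 and 1.3. Section 5 proves Theorem 1.2.

## 2. The ring generated by the Galois action.

In this section we bound the ramification of $R/pR$. From now on $l\in\{2,3,5,7,11,13\}$. We put $p=3$ if $l=2$, and $p=2$ otherwise. Let $G=\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$, and for each prime $q$ fix a decomposition group $D_q\subset G$ with inertia group $I_q$. Ramification groups are numbered as in [15, IV].

**Definition 2.1.** *(i)* An abelian variety over $\mathbf Q$ is *admissible* if it has good reduction away from $l$ and

- for $l\le5$, it becomes semi-stable at $l$ over an extension that is tame at $l$;
- for $l\ge7$, it is semi-stable at $l$.

*(ii)* A finite Galois extension of $\mathbf Q$ is *admissible* if

- it is unramified outside $p$, $l$ and $\infty$;
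- it is tame at $l$, with ramification index at most $2$ when $l\ge7$;
- its upper ramification groups at $p$ vanish for $u>1/(p-1)$.

A compositum of admissible fields is admissible, since the upper numbering passes to quotients and tame inertia groups are cyclic.

Call a finite $D_p$-module *flat* if it is the group of $\overline{\mathbf Q}_p$-points of a finite flat commutative group scheme over $\mathbf Z_p$. Products, submodules and quotients of flat modules are flat, as one sees by taking schematic closures [13, §2.1]. We quote three results.

**(F)** (Fontaine [8, Théorème A].) The upper ramification groups with $u>1/(p-1)$ act trivially on any flat module killed by $p$.

**(G)** (Grothendieck [9, Prop. 3.5].) If $A$ is semi-stable at a place not over $p$, then $(\sigma-1)(\sigma'-1)=0$ on $T_pA$ for all $\sigma,\sigma'$ in an inertia group of that place.

**(OT)** (Oort–Tate [11].) A connected finite flat group scheme of order $p$ over $\mathbf Z_p$ has étale Cartier dual.

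For an abelian variety $A$ over $\mathbf Q$, let $R$ be the image of $\mathbf Z_p[G]$ in $\mathrm{End}_{\mathbf Z_p}(T_pA)$. It is free of finite rank over $\mathbf Z_p$, and $G$ acts on it by left multiplication. An element of $G$ acts trivially on $R/pR$ exactly when its image in this ring is $1$.

**Proposition 2.2.** *If $A$ is admissible, then $R/pR$ is flat and the field it cuts out is admissible.*

**Proof.** Let $g=\dim A$. Under left multiplication, $\mathrm{End}(T_pA)$ is isomorphic to $(T_pA)^{2g}$. Put $R_s=R\cap p^s\mathrm{End}(T_pA)$. Then $R/R_s$ embeds in $A[p^s]^{2g}$, and $R_s\subset pR$ for large $s$. So $R/pR$ is a subquotient of $A[p^s]^{2g}$. Hence it is flat and unramified outside $p,l,\infty$. It is killed by $p$, so (F) gives the condition at $p$.

If $(\sigma-1)^2=0$ in $R$, then $\sigma^p=1$ in $R/pR$. By (G) this applies to the wild inertia group at $l$, which is unchanged by a tame extension. Being pro-$l$, this group therefore acts trivially on $R/pR$. For $l\ge7$ it applies to all of $I_l$, whose image is then cyclic and killed by $p=2$. ∎

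## 3. A criterion.

In this section we show that $T_pA$ is severely restricted when a decomposition group spans $R$.

**Proposition 3.1.** *Let $A$ be admissible, and let $L$ be a finite Galois extension of $\mathbf Q$ containing the field cut out by $R/pR$. Suppose that $L$ has only one prime over $q$, where either $q=p$, or $q=l$ and $A$ is semi-stable. Let $T$ be a $G$-stable direct summand of $T_pA$ such that all composition factors of $T/pT$ have order $p$. Then $T=0$.*

**Proof.** Let $\chi$ be the $p$-adic cyclotomic character. We claim that
$$(\sigma-\chi(\sigma))(\sigma'-1)=0\quad\text{on }T\tag{1}$$
for all $\sigma,\sigma'\in I_p$. The module $T/p^sT\subset A[p^s]$ is the group of points of a finite flat group scheme $H$ over $\mathbf Z_p$. By hypothesis, the connected component $H^0$ has a filtration whose steps are connected of order $p$. By (OT) its dual is étale. So $I_p$ acts through $\chi$ on the points of $H^0$, and it acts trivially on those of the étale quotient $H/H^0$. As $s$ is arbitrary, the claim follows.

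If $q=l$, then (1) also holds on $I_l$, by (G) and because $\chi$ is unramified at $l$. In either case it holds on $I_q$.

Suppose that $T\ne0$. Let $U$ be the sum of the modules $(\sigma'-1)T$ for $\sigma'\in I_q$. If this sum is zero, take $U=T$ instead. Then $U$ is non-zero and $D_q$-stable, and by (1) the group $I_q$ acts on it by scalars. An eigenvector in $U\otimes\overline{\mathbf Q}_p$ of a Frobenius element therefore spans a $D_q$-stable line.

Since $D_q$ maps onto $\mathrm{Gal}(L/\mathbf Q)$, its image spans $R/pR$. By Nakayama's lemma it spans $R$ over $\mathbf Z_p$. So the line is stable under all of $G$, which acts on it by a continuous character $\psi$.

By (1), the restriction of $\psi$ to $I_p$ is $1$ or $\chi$. Hence $\psi$ or $\psi\chi^{-1}$ is unramified at all primes other than $l$. By the Kronecker–Weber theorem it is a $p$-adic character of $\mathbf Z_l^*$, so it has finite order. For a prime $r\ne p,l$, the number $\psi(\mathrm{Frob}_r)$ is thus a root of unity or $r$ times a root of unity. But it is an eigenvalue of Frobenius on $T_pA$, and by Weil's theorem [10, §21] it has complex absolute value $\sqrt r$. This is a contradiction. ∎

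## 4. Discriminant bounds and class field theory.

In this section we study the admissible fields and prove Theorems 1.1 and 1.3.

For $l=11$ we need the elliptic curve $E=J_0(11)$. It has equation $Y^2+Y=X^3-X^2-10X-20$ and discriminant $-11^5$. The field $F=\mathbf Q(E[2])$ is the splitting field of $4X^3-4X^2-40X-79$. Each root of this cubic has $2$-adic valuation $-2/3$, and so generates a totally ramified cubic extension of $\mathbf Q_2$. It follows that $\mathrm{Gal}(F/\mathbf Q)\cong S_3$, with quadratic subfield $\mathbf Q(\sqrt{-11})$.

**Proposition 4.1.** *There is a largest admissible field $L$. Write $\Gamma=\mathrm{Gal}(L/\mathbf Q)$.*

*(i) For $l\neq7$ there is only one prime of $L$ over $p$. For $l=7$ there is only one over $7$.*

*(ii) For $l\ne11$ every simple $\mathbf F_p[\Gamma]$-module has order $p$.*

*(iii) For $l=11$ we have $L=F(i)$.*

The proof uses that six fields have class number $1$. For $\mathbf Q(\sqrt{-11})$ this is classical, and for $\mathbf Q(\zeta_{12})$ and $\mathbf Q(\zeta_{20})$ see [17, Thm. 11.1]. For the other three it follows from Minkowski's bound:

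| field | Minkowski's bound | generators of the primes of smaller norm |
|---|---|---|
| $\mathbf Q(\zeta_3,\sqrt[3]2)$ | $<6$ | $\sqrt[3]2$ and $\sqrt{-3}/(1+\sqrt[3]2)$ |
| $\mathbf Q(i,\sqrt7)$ | $<5$ | $i-(1\pm\sqrt{-7})/2$ |
| $\mathbf Q(i,\sqrt{13})$ | $<8$ | $1+i$ |

**Proof.** For the moment let $L$ be any admissible field containing the admissible field $\mathbf Q(\zeta_{2p})$. Let $n$ be its degree and $\delta$ its root discriminant. Poitou's form [12] of Odlyzko's bound states, unconditionally, that a totally imaginary field satisfies
$$\log\delta\ \ge\ \gamma+\log4\pi-6.861\,n^{-2/3}.$$
Here $\gamma$ is Euler's constant, and $\gamma+\log4\pi>3.108$.

The $l$-part of $\delta$ is at most $\lambda$, where $\lambda=l$ for $l\le5$ and $\lambda=\sqrt l$ for $l\ge7$. Let $g_j$ be the order of the $j$-th lower ramification group at $p$, and put $w=g_1$. The condition at $p$ says that the sum of $g_j/g_0$, over the $j\geq1$ with $g_j>1$, is at most $1/(p-1)$. For these $j$ we have $g_j-1\le(1-1/w)g_j$. By [15, IV, Prop. 4] the exponent of $p$ in $\delta$ is therefore
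$$\sum_{j\ge0}\frac{g_j-1}{g_0}\ <\ 1+\frac{1-1/w}{p-1}.$$
Put $a=3.108-\log\lambda-\frac p{p-1}\log p$. Comparing the two bounds gives
$$a+\frac{\log p}{(p-1)w}\ <\ 6.861\,n^{-2/3}.\tag{2}$$
In all six cases $a>0$, so $n<(6.861/a)^{3/2}$.

For $p=2$ we get more. By the inequality of the arithmetic and geometric means, the left side of (2) is at least $3a^{1/3}\left(\frac{\log2}{2w}\right)^{2/3}$. Hence
$$\frac nw\ <\ \Bigl(\frac{6.861}3\Bigr)^{3/2}\frac2{\sqrt a\,\log2}\ <\ \frac{10}{\sqrt a}.$$
The resulting bounds are as follows.

| $l$ | 2 | 3 | 5 | 7 | 11 | 13 |
|---|---|---|---|---|---|---|
| $a>$ | 0.766 | 0.623 | 0.112 | 0.748 | 0.522 | 0.439 |
| $n<$ | 27 | 37 | 480 | 28 | 48 | 62 |
| $n/w<$ | | 13 | 30 | 12 | 14 | 16 |

Since the degrees are bounded and composita are admissible, there is a largest admissible field. From now on $L$ denotes this field.

For odd $l$, let $K$ be the maximal abelian subfield of $L$. For an abelian field, the condition at $2$ means that the conductor is not divisible by $8$ [15, XV, §2]. So Kronecker–Weber gives
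$$K=\mathbf Q(\zeta_{4l})\ \text{ for } l=3,5,\qquad K=\mathbf Q(i,\sqrt l)\ \text{ for } l=7,11,13.$$
Let $m$ be the odd part of $n$. The prime $2$ has ramification index $2$ in $K$, so the index $n/w$ of the wild inertia group is divisible by $m[K:\mathbf Q]/2$. This number is $4m$ for $l=5$ and $2m$ otherwise. The table now shows that
$$m\in\{1,3,5,7\}.\tag{3}$$

**Case $l=3,5,7,13$.** We first show that $m=1$. Suppose not, so that $m$ is prime. The commutator subgroup $\Gamma'=\mathrm{Gal}(L/K)$ has order less than $60$, so $\Gamma$ is solvable. Let $N\subset\Gamma'$ be the subgroup generated by the elements of $\Gamma$ of odd order. Then $N/N'$ is non-trivial of odd order, hence cyclic of order $m$. Its automorphism group is abelian, so $\Gamma'$ centralizes it. Therefore $\Gamma'/N'$ is the direct product of $N/N'$ and a $2$-group. We conclude that $K$ has a cyclic extension of degree $m$ inside $L$.

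This extension is tame and unramified outside $2l$. It is also unramified over $l$. For $l=7,13$ this is because $l$ already has ramification index $2$ in $K$. For $l=3,5$ it is because the residue fields over $l$ are $\mathbf F_9$ and $\mathbf F_5$, whose multiplicative groups are $2$-groups.

The field $K$ is totally imaginary of class number $1$. By class field theory, $m$ divides the index of the image of the global units in $\prod_{\mathfrak p\mid2}(O_K/\mathfrak p)^*$. But this index is $1$:

| $l$ | $\prod_{\mathfrak p\mid 2}(O_K/\mathfrak p)^*$ | units that generate it |
|---|---|---|
| 3 | $\mathbf F_4^*$ | $\zeta_3$ |
| 5 | $\mathbf F_{16}^*$ | $\zeta_5$ and $(1+\sqrt5)/2$ |
| 7 | $\mathbf F_2^*\times\mathbf F_2^*$ | none needed |
| 13 | $\mathbf F_4^*$ | $(3+\sqrt{13})/2$ |

So $\Gamma$ is a $2$-group, which gives (ii).

Every proper subgroup of a $2$-group lies in a subgroup of index $2$. So a prime whose decomposition group is not all of $\Gamma$ splits in a quadratic subfield of $L$. These subfields are $\mathbf Q(i)$, $\mathbf Q(\sqrt l)$ and $\mathbf Q(\sqrt{-l})$. For $l=3,5,13$ the prime $2$ splits in none of them, and for $l=7$ the prime $7$ splits in none. This gives (i).

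**Case $l=11$.** Proposition 2.2, applied to $E$, shows that $F\subset L$. Hence $m=3$ by (3). Since $n<48$, we get $[L:F(i)]\le2$.

Put $k=\mathbf Q(\sqrt{-11})$. The group $\mathrm{Gal}(L/k)$ is a central extension of the cyclic group $\mathrm{Gal}(F(i)/k)$ of order $6$, so it is abelian. The extension $L/k$ is unramified outside $2$. As $2$ is inert in $k$, the condition at $2$ says that its conductor divides $4$. The ray class group of $k$ modulo $4$ is $(O_k/4O_k)^*/\{\pm1\}$, of order $6$. So $L=F(i)$, which is (iii).

The prime $2$ has even residue degree in $L$, and its ramification index is divisible by $3$ and by $2$. Since $n=12$, this gives (i).

**Case $l=2$.** Here $p=3$. Let $K=\mathbf Q(\zeta_3,\sqrt[3]2)$, of discriminant $-2^43^7$. It is tame at $2$ and totally ramified at $3$. The exponent $7$ forces $(g_0,g_1,g_2)=(6,3,1)$ for $K$, so $K$ is admissible. By the table $[L:K]\le4$, so $L/K$ is abelian.

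Consider the inertia field in $L/K$ of the prime over $3$. It can ramify over $K$ only at the prime $(\sqrt[3]2)$, and only tamely. The unit $\zeta_3$ generates the multiplicative group $\mathbf F_4^*$ of the residue field there, and $K$ has class number $1$. So this inertia field is $K$. Hence $3$ is totally ramified in $L$, which gives (i).

The wild inertia group is now a normal $3$-subgroup of $\Gamma$, and the quotient embeds in $\mathbf F_3^*$. A normal $3$-subgroup acts trivially on every simple $\mathbf F_3[\Gamma]$-module, so (ii) follows. ∎

**Proof of Theorems 1.1 and 1.3.** Let $l\in\{2,3,5,7,13\}$ and let $A$ be admissible. By Proposition 2.2, the group $G$ acts through $\Gamma$ on $R/pR$, and hence also on $A[p]$. By Proposition 4.1, the hypotheses of Proposition 3.1 hold for $T=T_pA$, with $q=7$ if $l=7$ and $q=p$ otherwise. So $A=0$. Together with the examples in the introduction, this proves both theorems. ∎

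## 5. The prime $l=11$.

This section contains the proof of Theorem 1.2. We have $p=2$ and $\Gamma=S_3\times\langle\tau\rangle$, where $\tau$ generates $\mathrm{Gal}(F(i)/F)$. Let $\rho\in\Gamma$ have order $3$. Then $\varepsilon=1+\rho+\rho^2$ is a central idempotent of $\mathbf F_2[\Gamma]$. The action on $E[2]$ gives an isomorphism
$$\mathbf F_2[\Gamma]/(\varepsilon,\tau-1)\ \cong\ \mathrm{End}_{\mathbf F_2}(E[2]),\tag{4}$$
since the map is onto and both sides have dimension $4$.

We need one local fact that (F) does not supply.

**Lemma 5.1.** *The element $\tau$ acts trivially on every flat $\mathbf F_2[\Gamma]$-module $W$ with $\varepsilon W=0$.*

**Proof.** Suppose that $(\tau-1)W\ne0$. This module is killed by $\varepsilon$ and $\tau-1$, so by (4) it contains a copy of $E[2]$. Let $x_1,x_2,x_3$ be the non-zero points of this copy. They are conjugate over $\mathbf Q_2$, and $C=\mathbf Q_2(x_1)$ is totally ramified of degree $3$. Let $\pi$ be a uniformizer of $C$, and normalize the valuation by $v(\pi)=1$, so that $v(2)=3$.

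Let $O$ be the ring of integers of the completion of $L$ at its prime over $2$. It is generated over the integers of the completion of $F$ by the uniformizer $\varpi=(1+i)/\pi$. Since $\tau\varpi-\varpi=-2i/\pi$ has valuation $2$, the automorphism $\tau$ is trivial on $O/\pi^2O$.

Let $H$ be a finite flat group scheme over $\mathbf Z_2$ with group of points $W=H(O)$, and let $J$ be its augmentation ideal. Each $x_j$ has the form $\tau y-y$, so it maps to zero in $H(O/\pi^2O)$. In other words, $v(f(x_j))\ge2$ for all $f\in J$. Thus
$$M=\{f(x_1):f\in J\}$$
is a non-zero $\mathbf Z_2$-submodule of $\pi^2O_C$.

The comultiplication sends $f\in J$ to $f\otimes1+1\otimes f$ modulo $J\otimes J$. Applying this to the relations $x_1+x_1=0$ and $x_1+x_2+x_3=0$, we find
$$2M\subset M^2\qquad\text{and}\qquad v(\mathrm{Tr}_{C/\mathbf Q_2}\,b)\ge4\ \text{ for all }b\in M.$$
An element of $C$ of valuation $3$ lies in $2+2\pi O_C$, so its trace is $2$ modulo $4$. Hence $M$ has no element of valuation $3$.

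Take $b\in M$ of least valuation. From $2b\in M^2$ we get $v(b)\le3$, so $v(b)=2$. The residue field of $C$ is $\mathbf F_2$ and the valuation $3$ does not occur in $M$, so $M\subset\mathbf Z_2b+\pi^4O_C$. Therefore
$$2b\in M^2\subset\mathbf Z_2b^2+\pi^6O_C.$$
The elements on the right have valuation $4$ or at least $6$, whereas $v(2b)=5$. This contradiction proves the lemma. ∎

**Proof of Theorem 1.2.** Let $A$ be as in the theorem, and let $R$ be the ring attached to the admissible variety $B=A\times E$. By Propositions 2.2 and 4.1, the ring $R/2R$ is a quotient of $\mathbf F_2[\Gamma]$ and is flat.

Since $R$ is $2$-adically complete, the image of $\varepsilon$ lifts to an idempotent $e\in R$. As $e$ is central modulo $2$, the direct summands $eR(1-e)$ and $(1-e)Re$ of $R$ lie in $2R$. So they vanish, and $e$ is central. Thus $T=eT_2B$ is a $G$-stable direct summand of $T_2B$.

The group $\Gamma$ acts on $T/2T=\varepsilon B[2]$ through the $2$-group $\Gamma/\langle\rho\rangle$, so all composition factors have order $2$. Propositions 3.1 and 4.1(i) give $T=0$. Since $R$ acts faithfully on $T_2B$, this means that $e=0$.

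So $\varepsilon$ kills $R/2R$, and by Lemma 5.1 so does $\tau-1$. By (4), the rank of $R$ is at most $4$. The restriction map
$$R\longrightarrow\mathrm{End}_{\mathbf Z_2}(T_2E)$$
is onto modulo $2$, hence onto, hence an isomorphism.

Write $V_2=T_2\otimes\mathbf Q_2$. Every module over the matrix algebra $R\otimes\mathbf Q_2=\mathrm{End}(V_2E)$ is a sum of copies of $V_2E$. In particular $V_2A\cong(V_2E)^g$ as $G$-modules. By Faltings' theorem [7, §5, Korollar 2], abelian varieties over $\mathbf Q$ with isomorphic rational Tate modules are isogenous over $\mathbf Q$. So $A$ is isogenous to $E^g$. ∎
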